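\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\def\R{{\mathbb R}}
\def\al{\alpha}
\def\ve{\varepsilon}
\def\vp{\varphi}
\newcommand{\sphere}{\mathbb{S}^{d-1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hess}{Hess}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mtheorem}{Main Theorem}

\title[Minimal collision arcs and arbitrary central configurations]
{A sharp threshold for minimal collision arcs\\ asymptotic to arbitrary central configurations}
\author{Claude}
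\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study collision trajectories for lower order perturbations of anisotropic potentials, homogeneous of degree $-\al$ with $\al\in(0,2)$. Barutello, Canneori and Terracini showed that, near a non-degenerate global minimizer of the potential on the sphere, the local stable manifold is the set of initial data of minimal collision arcs. We replace their hypotheses by a necessary and sufficient condition. Every central configuration $a$, of any index and degeneracy, has a threshold $\al^*(a)$. Below it, each collision solution which stays near the direction $a$ is the unique minimal arc from its initial point; above it, no minimal arc is asymptotic to $a$. For the $N$-body problem we compute the threshold of every central configuration contained in a hyperplane. In particular, Euler's parabolic homothetic solution is a free time minimizer exactly when the masses are non-spiraling. The proofs rest on an explicit calibration.
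\end{abstract}

\maketitle

\section{Introduction and main result}

Minimizing trajectories which end in a collision, or which escape with zero energy, are the elementary pieces of many variational constructions for $N$-body and $N$-centre problems (see e.g.\ \cite{BCT2,BTV,dLM,PSM}). In order to glue such pieces, one needs to know that they are unique and to locate them in phase space. Barutello, Canneori and Terracini \cite{BCT} achieved both near a non-degenerate global minimizer of the potential on the sphere: there, the initial data of minimal collision arcs form the local stable manifold of McGehee's blown-up flow \cite{McG}. In this paper we determine all the central configurations for which such a statement holds.

Let $d\ge2$, $\al\in(0,2)$ and $h\in\R$. We consider
\begin{equation}\label{eq:newton}
\ddot x=\nabla V(x),\qquad \tfrac12|\dot x|^2-V(x)=h,\qquad V(x)=|x|^{-\al}U(x/|x|)+W(x).
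\end{equation}
To include the $N$-body problem we allow $U$ to have singularities, and we only ask that
\begin{equation}\tag{$U$}
U\colon\sphere\to(0,+\infty]\ \text{is continuous, and of class $C^2$ on }\Sigma=\{U<+\infty\}.
\end{equation}
A \emph{central configuration} is a critical point of $U$ in $\Sigma$. The perturbation $W\in C^1(\R^d\setminus\{0\})$ is always assumed to be \emph{admissible}. This means that, with $W_r(s)=r^\al W(rs)$ for $s\in\sphere$,
\begin{gather}
\lim_{x\to0}|x|^\al\big(|W(x)|+|x||\nabla W(x)|\big)=0,\qquad \int_0^1\max_{s}|\partial_rW_r(s)|\,dr<+\infty,\tag{$W1$}\label{W1}\\
W_r(s')\ge W_r(s)+\ps{\nabla W_r(s)}{s'-s}-\ve(r)|s'-s|^2\quad\text{for all }s,s',\quad\text{with }\lim_{r\to0}\ve(r)=0.\tag{$W2$}\label{W2}
\end{gather}
Condition \eqref{W1} is weaker than the power decay required in \cite{BCT}. Condition \eqref{W2} is not listed there, but it follows from the regularity of the blown-up vector field up to $r=0$ stated in \cite[Lemma 1.1]{BCT}. Without a condition of this type uniqueness is false (Remark \ref{rem:W2}).

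A \emph{collision path} from $q$ is a locally absolutely continuous $y\colon[0,T)\to\R^d\setminus\{0\}$ with $y(0)=q$ and $y(t)\to0$ as $t\to T$. It is \emph{asymptotic to} $a$ if $y/|y|\to a$, and it is a \emph{collision solution} if $y/|y|\in\Sigma$ and \eqref{eq:newton} holds. Its Jacobi length is
\[
\cL_h(y)=\int_0^T|\dot y|\sqrt{(h+V(y))_+}\,dt\qquad(0\cdot\infty=0).
\]
We denote by $D_h(q)$ the infimum of $\cL_h$ over all collision paths from $q$, and call a path attaining it a \emph{minimal arc}. Arcs are identified up to monotone reparameterization. Near the origin $|y|$ is non-increasing along minimal arcs (Lemma \ref{lem:exist}), so the constraint $|y|\le|q|$ imposed in \cite{BCT} makes no difference. Writing $\theta$ for the geodesic distance on $\sphere$, we set, for $K\subset\sphere$,
\[
\cC(K;r,\delta)=\{x:\ 0<|x|<r,\ \theta(x/|x|,K)<\delta\}.
\]

Our results are governed by one number. For a central configuration $a$, keep $U$ fixed, let the degree of homogeneity vary, and define
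\[
\al^*(a)=\sup\Big\{\al'<2:\ \text{the segment from $a$ to $0$ minimizes }\int|\dot y|\,|y|^{-\al'/2}\sqrt{U(y/|y|)}\Big\}.
\]
This number depends neither on $h$ nor on $W$. If $\lambda_1(a)$ is the least eigenvalue of $\Hess U(a)$, we shall see in Proposition \ref{prop:bounds} that
\begin{equation}\label{eq:bounds}
\Big(-\frac{\lambda_1(a)}{U(a)}\Big)_+\le\frac{(2-\al^*(a))^2}{8}\le\sup_{s\ne a}\frac{2\log_+\big(U(a)/U(s)\big)}{\theta(s,a)^2}<+\infty .
\end{equation}
Hence $\al^*(a)=2$ \emph{at every global minimizer of $U$}, degenerate or not. Likewise, if $U$ is finite and $\Hess\log U>-(2-\al)^2/8$ on $\sphere$, then $\al<\al^*(a)$ at every central configuration.

Given $a$ and a small $\delta>0$, let $\mathcal W^s_{loc}(\bar r,\bar\delta)$ be the set of initial data of the collision solutions which start in $\cC(a;\bar r,\bar\delta)$, stay in $\cC(a;\bar r,\delta)$ and are asymptotic to $a$. In the hyperbolic case this is the local stable manifold of \cite{BCT}. Let $\mathfrak M_h(\bar r,\bar\delta)$ be the set of initial data of the minimal arcs which start in $\cC(a;\bar r,\bar\delta)$, parameterized with energy $h$.

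\begin{mtheorem}
For a central configuration $a$ the following are equivalent.
\begin{itemize}
\item[$(a)$] $a$ is an isolated critical point and a local minimizer of $U$, and $\al<\al^*(a)$.
\item[$(b)$] For every $h$, every admissible $W$ and every small $\delta>0$ there are $\bar r>0$ and $\bar\delta\in(0,\delta)$ such that exactly one minimal arc starts from each point of $\cC(a;\bar r,\bar\delta)$, this arc is asymptotic to $a$, and
\[
\mathcal W^s_{loc}(\bar r,\bar\delta)=\mathfrak M_h(\bar r,\bar\delta).
\]
\item[$(c)$] For $h=0$ and $W=0$, there is a cone $\cC(a;\bar r,\bar\delta)$ such that all the minimal arcs starting in it are asymptotic to $a$.
\end{itemize}
\end{mtheorem}

The theorem of \cite{BCT} is the implication $(a)\Rightarrow(b)$ for a non-degenerate global minimizer. When $(a)$ fails, minimal arcs from nearby points can end in other directions, and it is natural to ask what is left of the statement. The next two results answer this. The first one concerns central configurations of any index.

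\begin{theorem}\label{thm:A}
Let $a$ be a central configuration and $h\in\R$.
\begin{itemize}
\item[$(i)$] If $\al<\al^*(a)$, then for every admissible $W$ there are $\bar r,\bar\delta>0$ such that each collision solution contained in $\cC(a;\bar r,\bar\delta)$ is the unique minimal arc from its initial point. The same holds with $a$ replaced by a compact set $K$ of central configurations such that $\al<\inf_K\al^*$.
\item[$(ii)$] If $\al>\al^*(a)$, then for every admissible $W$ no minimal arc is asymptotic to $a$.
\item[$(iii)$] If $\al=\al^*(a)$, there is a smooth admissible $W$ for which the ray through $a$ carries a collision solution, no final part of which is minimal.
\end{itemize}
\end{theorem}

The second one concerns minimizers which need not be isolated. It applies, for every $\al\in(0,2)$ and with no further assumption on $U$, to the set of all global minimizers.

\begin{theorem}\label{thm:B}
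Let $K\subset\Sigma$ be a non-empty compact set on which $U$ has a constant value $U_K$. Assume that $U>U_K$ at the other points of a neighbourhood of $K$, and that $\al<\inf_K\al^*$. Given $h$, $W$ and a small $\delta>0$, there are $\bar r>0$ and $\bar\delta\in(0,\delta)$ with the following properties.

From each $q\in\cC(K;\bar r,\bar\delta)$ there starts exactly one minimal arc, and it is the only collision solution from $q$ contained in $\cC(K;\bar r,\delta)$. The function $D_h$ is of class $C^1$ on $\cC(K;\bar r,\bar\delta)$, and the initial velocity of the arc is $-\sqrt2\,\nabla D_h(q)$. If no other critical point lies near $K$, then $\theta(x/|x|,K)\to0$ along the arc.
\end{theorem}

For the $N$-body problem with potential $\sum_{i<j} m_im_j|x_i-x_j|^{-\al}$, Theorem \ref{thm:B} removes the assumption of non-degeneracy modulo rotations made in \cite[Remark 1.2]{BCT}. Moreover, the two sides of \eqref{eq:bounds} turn out to be \emph{equal} for every central configuration contained in a hyperplane (Theorem \ref{thm:nbody}). For three bodies this gives a complete classification. As in \cite{MMS}, we write $\lambda_1(a)=-\nu U(a)$ at an Euler configuration $a$; the range $\nu>1/8$ is called \emph{spiraling}, and $\nu\le1/8$ holds when the middle mass is large.

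\begin{corollary}\label{cor:3bp}
Consider the planar Newtonian three-body problem with arbitrary masses.
\begin{itemize}
\item[$(i)$] Euler's parabolic homothetic solution is a free time minimizer if and only if $\nu\le1/8$.
\item[$(ii)$] A triple collision solution, of any energy, has a minimal final part if and only if it is asymptotic to a Lagrange configuration or to an Euler configuration with $\nu\le1/8$. In that case a final part is the unique minimal arc from its initial point.
\end{itemize}
\end{corollary}

Moeckel, Montgomery and S\'anchez Morgado \cite{MMS} asked whether Euler's solutions are free time minimizers, and proved that they are not for $\nu>1/8$. Part $(i)$ settles the remaining masses. It also shows that there are minimizing configurations, in the sense of Maderna \cite{Mad}, which are not minimal. This was left open in \cite{Mad,PSM}.

Let us compare with other related work. Barutello and Secchi \cite{BS} proved that colliding solutions have infinite Morse index when $\lambda_1(a)<-(2-\al)^2U(a)/8$, and the first inequality in \eqref{eq:bounds} is their obstruction. In the complementary range, Hu, Ou and Yu \cite{HOY} and Ou and Portaluri \cite{OP} showed that homothetic collision motions have index zero; this is an infinitesimal property, whereas here all competitors are allowed. For motions going to infinity, eventual minimality was proved in \cite{MMS} for Lagrange's configuration, and recently, with no non-degeneracy assumption, by Yang and Zhang \cite{YZ} and by Wu \cite{Wu}. These results concern global minimizers of $U$ and a prescribed limit configuration. The idea of varying the exponent at fixed $U$ to detect a threshold comes from Barutello, Terracini and Verzini \cite{BTV}. The Hamilton--Jacobi equation on the sphere that we use, and the monotonicity of its solutions along minimizers, appear in \cite{Mad}.

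Our proof uses no hyperbolicity. Around a given collision solution we write down a strict subsolution of the Hamilton--Jacobi equation, which controls the competitors in a conical tube. Those which leave the tube are controlled by the condition $\al<\al^*$. Verification arguments of this kind are classical; see \cite{Sta} for a recent one, also based on a tube, for the figure eight orbit.

The paper is organised as follows. Section \ref{sec:dyn} describes collision solutions in a thin cone. Section \ref{sec:var} deals with minimal arcs and with the threshold, and Section \ref{sec:cal} with the calibration. The Main Theorem and Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:main}. Section \ref{sec:appl} treats a critical case and the applications.

\section{Collision orbits near central configurations}\label{sec:dyn}

Write $x=e^{-\sigma}s$, so that $\R^d\setminus\{0\}$ becomes the cylinder $\R\times\sphere$ and collision corresponds to $\sigma\to+\infty$. We give the cylinder the product metric. From now on $\bn$ is its gradient, and $\nabla$ is the gradient in the variable $s$, regarded as a vector of $\R^d$. Set
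\[
\beta=1-\frac\al2,\qquad g=\sqrt U,\qquad E(\sigma,s)=e^{-\al\sigma}\big(h+W(e^{-\sigma}s)\big),\qquad G=\sqrt{(U+E)_+}\,.
\]
The Jacobi length of a path $\gamma=(\sigma,s)$ is then
\[
\cL_h(\gamma)=\int e^{-\beta\sigma}G(\sigma,s)\,|\dot\gamma|\,dt .
\]
By \eqref{W1}, $E$ and $\bn E$ tend to zero uniformly as $\sigma\to+\infty$. We fix $\sigma_R$ such that, for $\sigma\ge\sigma_R$ and $s\in\Sigma$, we have $G^2\ge U/2$ and $e^{-\beta\sigma}G$ is strictly decreasing in $\sigma$. Again by \eqref{W1},
\begin{equation}\label{eq:omega}
\omega(\sigma):=\sup_{s\in\Sigma}|\partial_\sigma G(\sigma,s)|\quad\text{is integrable on }[\sigma_R,+\infty).
\end{equation}
By Maupertuis' principle, in $\{\sigma>\sigma_R\}\times\Sigma$ the solutions of \eqref{eq:newton} are the reparameterized extremals of $\cL_h$. If $t$ is the arclength of the cylinder and $(v,u)=(\dot\sigma,\dot s)$, the extremals solve
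\begin{equation}\label{eq:EL}
\frac{d}{dt}(Gv)=\partial_\sigma G-\beta G|u|^2,\qquad \frac{D}{dt}(Gu)=\nabla G+\beta Gvu,\qquad v^2+|u|^2=1 .
\end{equation}
This is a version of McGehee's system, and the first equation plays the role of Sundman's monotonicity formula.

\begin{lemma}\label{lem:radial}
Let $K$ be a compact set of central configurations. If $\bar r,\bar\delta$ are small, every collision solution contained in $\cC(K;\bar r,\bar\delta)$ is a $C^2$ graph $s=\xi(\sigma)$, $\sigma\ge\sigma_0$. Let $G_0(\sigma)=G(\sigma,\xi(\sigma))$, and let $\Lambda(\sigma)$ be the Jacobi length of the part of the graph beyond $\sigma$. Then
\begin{equation}\label{eq:radial}
|\xi'|+|\bn G(\sigma,\xi)|=o(1),\qquad \beta e^{\beta\sigma}\Lambda(\sigma)=G_0(\sigma)+o(1),
\end{equation}
where $o(1)\to0$ as $(\bar r,\bar\delta)\to(0,0)$, uniformly in $\sigma$ and in the solution. Moreover, $\nabla U(\xi(\sigma))\to0$ as $\sigma\to+\infty$.
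\end{lemma}

\begin{proof}
Since $\nabla U=0$ on $K$, we have $|\bn\log G|\le\ve$ on the cone, with $0<\ve=o(1)$. The arclength $t$ ranges over a half-line, and the first equation in \eqref{eq:EL} gives
\[
|\dot v+\beta(1-v^2)|\le\ve .
\]
Put $v_0=\sqrt{1-2\ve/\beta}$. Then $\dot v\le-\ve$ whenever $|v|\le v_0$. If $v\le v_0$ at some instant, it follows that $v\le-v_0$ for all large $t$, which contradicts $\sigma\to+\infty$. Hence $v>v_0$ always. This gives the graph property and the first estimate.

Let $J=\sqrt{1+|\xi'|^2}$. The second estimate follows from $J=1+o(1)$, $G_0'=o(1)$ and
\[
\beta e^{\beta\sigma}\Lambda(\sigma)=\beta\int_0^\infty e^{-\beta\tau}(G_0J)(\sigma+\tau)\,d\tau .
\]

Finally, \eqref{eq:omega} and the first equation in \eqref{eq:EL} give $\int^\infty|u|^2dt<+\infty$. As $Du/dt$ is bounded, $u\to0$. Integrating the second equation over unit intervals, on which the variation of $s$ tends to zero, we obtain $\nabla U(\xi)\to0$.
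\end{proof}

For later use, we introduce the momentum $p=G_0\xi'/J\in T_\xi\sphere$. As a vector of $\R^d$ it is of class $C^1$ and satisfies, by \eqref{eq:EL},
\begin{equation}\label{eq:p}
p'=\beta p+J\,\nabla G(\sigma,\xi)-\ps{p}{\xi'}\xi .
\end{equation}

\section{Collision orbits as minimizers of the Jacobi length}\label{sec:var}

\subsection{The homogeneous problem}
For $b>0$ let
\[
\ell_b(\gamma)=\int e^{-b\sigma}g(s)|\dot\gamma|\,dt,\qquad F_b(s)=b\,\inf\{\ell_b(\gamma):\ \gamma\text{ starts at }(0,s),\ \sigma\to+\infty\}.
\]
The substitution $\tau=b\sigma$ gives
\[
F_b(s)=\inf\int e^{-\tau}g\,\sqrt{\dot\tau^2+b^2|\dot s|^2}\,dt .
\]
Comparing with the radial path and comparing the integrands, we find
\begin{equation}\label{eq:mono}
F_b\le g,\qquad F_c\le F_b\le\frac bc\,F_c\quad\text{for }0<c<b .
\end{equation}
Put $\beta^*(a)=1-\al^*(a)/2$. By \eqref{eq:mono}, for $b>0$,
\[
F_b(a)=g(a)\iff b\ge\beta^*(a).
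\]
Note that $\al<\al^*(a)$ means $\beta>\beta^*(a)$.

The infimum of $\ell_b$ from $(\sigma,s)$ is $e^{-b\sigma}F_b(s)/b$, and the variation of this function along a path is at most the $\ell_b$-length of the path. Hence $F_b$ is locally Lipschitz on $\Sigma$, and
\[
H_b(F_b)\le U\quad\text{a.e. in }\Sigma,\qquad\text{where } H_b(\Psi):=\Psi^2+b^{-2}|\nabla\Psi|^2 .
\]
The following converse uses only the continuity of $U$.

\begin{lemma}\label{lem:comp}
Let $\Omega$ be open with $\overline\Omega\subset\Sigma$, and let $\Psi$ be Lipschitz on $\overline\Omega$. If $H_b(\Psi)\le U$ a.e.\ in $\Omega$ and $\Psi\le F_b$ on $\partial\Omega$, then $\Psi\le F_b$ in $\Omega$.
\end{lemma}

\begin{proof}
The function $f=e^{-b\sigma}\Psi/b$ satisfies $|\bn f|\le e^{-b\sigma}g$ a.e.\ in $\R\times\Omega$. By mollification, its variation along any path in $\R\times\Omega$ is at most the length of the path. Let $\gamma$ start at $(0,s)$, with $s\in\Omega$ and $\sigma\to+\infty$. If $\gamma$ stays in $\R\times\Omega$, then $f\to0$ along it, so $\ell_b(\gamma)\ge f(0,s)$. Otherwise, let $(\sigma_1,s_1)$ be its first exit point. The rest of $\gamma$ has length at least $e^{-b\sigma_1}F_b(s_1)/b\ge f(\sigma_1,s_1)$, and the same conclusion follows.
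\end{proof}

\begin{proposition}\label{prop:bounds}
Let $a$ be a central configuration, $\theta=\theta(\cdot,a)$ and $b>0$.
\begin{itemize}
\item[$(i)$] If $U\ge U(a)e^{-b^2\theta^2/4}$ on $\sphere$, then $F_b\ge g(a)e^{-b^2\theta^2/4}$; in particular $b\ge\beta^*(a)$.
\item[$(ii)$] If $\lambda_1(a)<-b^2U(a)/2$, then a compactly supported variation decreases the $\ell_b$-length of the ray through $a$; in particular $b<\beta^*(a)$.
\end{itemize}
Consequently, \eqref{eq:bounds} holds.
\end{proposition}

\begin{proof}
$(i)$ Put $w=b^2\theta^2/4$ and $\Psi=g(a)e^{-w}$. Then, almost everywhere,
\begin{equation}\label{eq:gauss}
H_b(\Psi)=U(a)(1+w)e^{-2w}\le U(a)e^{-w}.
\end{equation}
Apply Lemma \ref{lem:comp} on $\Omega=\sphere$ to the potential $U(a)e^{-w}$, and use that $F_b$ is monotone in the potential.

$(ii)$ Let $e$ be a unit eigenvector for $\lambda_1(a)$ and $\zeta\in C_c^\infty(0,+\infty)$. Along $s(\tau)=\exp_a(\ve e^{\tau/2}\zeta(\tau)e)$ we have
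\[
\int_0^\infty e^{-\tau}g\sqrt{1+b^2|s'|^2}\,d\tau
=g(a)+\frac{\ve^2g(a)}2\int_0^\infty\Big[b^2\zeta'^2+\Big(\frac{b^2}4+\frac{\lambda_1(a)}{2U(a)}\Big)\zeta^2\Big]d\tau+o(\ve^2).
\]
The last integral is negative for a slowly varying $\zeta$.

Since $(2-\al^*)^2/8=(\beta^*)^2/2$, the first two inequalities in \eqref{eq:bounds} follow. The supremum is finite because $\nabla U(a)=0$ and $\min U>0$.
\end{proof}

The next lemma turns the strict inequality $b>\beta^*$ into a quantitative estimate.

\begin{lemma}\label{lem:quad}
Let $K$ be a compact set of central configurations and $c>0$, with $F_c=g$ on $K$. For $a\in K$ write $\theta=\theta(s,a)$ and $z=1-\ps sa$.
\begin{itemize}
\item[$(i)$] There are $C,\delta_1>0$ such that $|F_c-g(a)|\le C\theta^2$ and $|\nabla F_c|\le C\theta$ a.e.\ in $\{\theta\le\delta_1\}$.
\item[$(ii)$] For every $b>c$ there is $\delta_0>0$ such that $F_b\ge g(a)(1-b^2z/2)$ in $\{\theta\le\delta_0\}$.
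\end{itemize}
The constants do not depend on $a\in K$.
\end{lemma}

\begin{proof}
$(i)$ Choose $M,\delta_1>0$ so that $|g-g(a)|\le M\theta^2$ for $\theta\le\delta_1$. The function $f=g(a)+2M\theta^2-F_c$ vanishes at $a$ and satisfies $f\ge(g-F_c)+M\theta^2\ge0$. We have $|\nabla F_c|^2\le c^2(g^2-F_c^2)\le Cf$, and hence $|\nabla f|^2\le Cf$. So $\sqrt f$ is Lipschitz and $f\le C\theta^2$, which gives both estimates.

$(ii)$ We glue two strict subsolutions. Note that $z=\theta^2/2+O(\theta^4)$ and $|\nabla z|^2\le2z$. Let $\ve=(b^2-c^2)/2$ and $F^\sharp=e^{-\ve z}F_c$. The inequality $(A+B)^2/b^2\le A^2/c^2+B^2/(b^2-c^2)$ gives
\[
H_b(F^\sharp)\le e^{-2\ve z}\big(H_c(F_c)+\ve zF_c^2\big)\le e^{-2\ve z}(1+\ve z)U\le e^{-\ve z}U .
\]
Next, let $Q=g(a)(1-b^2z/2)$. Then $H_b(Q)\le U(a)(1-b^2z/2)+O(z^2)$. On the other hand, Proposition \ref{prop:bounds}$(ii)$ gives $U\ge U(a)(1-c^2z/2)-o(z)$, uniformly in $a\in K$. Thus there are $k>0$ and $\delta_2\in(0,\delta_1)$ such that
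\[
H_b(F^\sharp)\le U-k\theta^2,\qquad H_b(Q)\le U-k\theta^2\qquad\text{a.e. in }\{\theta<\delta_2\}.
\]
For $\kappa\in(0,1)$, let $\chi=\min\{1,\kappa\log(\delta_2/\theta)\}$ and $\Psi=\chi Q+(1-\chi)F^\sharp$. By $(i)$ we have $|\nabla Q|+|\nabla F^\sharp|\le C\theta$ and $|(Q-F^\sharp)\nabla\chi|\le C\kappa\theta$. Therefore, by convexity,
\[
H_b(\Psi)\le\chi H_b(Q)+(1-\chi)H_b(F^\sharp)+C\kappa\theta^2\le U
\]
if $\kappa$ is small. On $\{\theta=\delta_2\}$ we have $\Psi=F^\sharp\le F_c\le F_b$. Lemma \ref{lem:comp} gives $\Psi\le F_b$, and $\Psi=Q$ for $\theta\le\delta_0:=\delta_2e^{-1/\kappa}$.
\end{proof}

\subsection{Existence through direct methods}
The next lemma does not use \eqref{W2}.

\begin{lemma}\label{lem:exist}
Let $\Sigma'\subset\Sigma$ be compact. If $\sigma_0$ is large and $s\in\Sigma'$, there is a minimal arc from $(\sigma_0,s)$, and $\sigma$ is non-decreasing along every such arc. The arc is a reparameterized solution of \eqref{eq:newton} as long as its direction lies in $\Sigma$. Moreover,
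\begin{equation}\label{eq:DF}
\beta e^{\beta\sigma_0}D_h(\sigma_0,s)\to F_\beta(s)\quad\text{as }\sigma_0\to+\infty,\text{ uniformly on }\Sigma'.
\end{equation}
\end{lemma}

\begin{proof}
The radial path has length $O(e^{-\beta\sigma_0})$, while crossing $\{\sigma_R\le\sigma\le\sigma_R+1\}$ costs a fixed positive amount. So we may restrict ourselves to paths in $\{\sigma\ge\sigma_R\}$. There, the retraction $(\sigma,s)\mapsto(\max\{\sigma,\sigma_0\},s)$ strictly shortens each path of finite length which enters $\{\sigma<\sigma_0\}$. Hence we may restrict ourselves to $\{\sigma\ge\sigma_0\}$. The same argument, applied to the final parts of a minimal arc, shows that $\sigma$ is non-decreasing along it. The restriction is also legitimate for $\ell_\beta$, and $G/g\to1$ uniformly as $\sigma\to+\infty$. This proves \eqref{eq:DF}.

In the closed ball $\{|x|\le e^{-\sigma_0}\}$ the weight $\sqrt{h+V}$, set equal to $+\infty$ at the origin, is bounded below by a positive constant. It is also an increasing limit of bounded continuous functions. Hence a minimizing sequence, parameterized on $[0,1]$ with constant Euclidean speed, has a uniformly convergent subsequence, along which $\cL_h$ is lower semicontinuous. The limit, stopped when it first reaches the origin, is a minimal arc. Where the weight is finite, it is of class $C^1$, and the Euler--Lagrange equation holds.
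\end{proof}

\section{A calibration along collision orbits}\label{sec:cal}

Fix a collision solution $s=\xi(\sigma)$, $\sigma\ge\sigma_0$, as in Lemma \ref{lem:radial}. Throughout this section
\[
z=1-\ps{s}{\xi(\sigma)},\qquad \eta=s-(1-z)\xi(\sigma),\qquad \mu=|\xi'|+|\nabla G(\sigma,\xi)| .
\]
Thus $\eta$ is the projection of $s$ on $T_\xi\sphere$, and $|\eta|^2=2z-z^2$. Let $\psi(\sigma,z)$ be a $C^1$ function on $[\sigma_0,+\infty)\times[0,1]$ with $\psi(\sigma,0)=0$, $|\psi_z|\le M$ and $|\psi_\sigma|\le Mz$. We define the $C^1$ function
\begin{equation}\label{eq:Phi}
\Phi(\sigma,s)=\Lambda(\sigma)-e^{-\beta\sigma}\big(\ps{p(\sigma)}{s}+\psi(\sigma,z)\big).
\end{equation}
It equals $\Lambda$ on the solution and tends to zero as $\sigma\to+\infty$.

\begin{lemma}\label{lem:calc}
For $0\le z\le1$ we have
\[
e^{2\beta\sigma}|\bn\Phi|^2=(G_0+\psi_\sigma-\beta\psi)^2+(2z-z^2)\psi_z^2+\ps{\nabla (G^2)(\sigma,\xi)}{s}+O(\mu z),
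\]
where the constant in $O(\cdot)$ depends only on $M$ and on bounds for $G_0$ and $\mu$.
\end{lemma}

\begin{proof}
Put $P=G_0/J$ and $Y=\psi_\sigma-\beta\psi=O(z)$. Then
\[
P\xi'=p,\qquad P^2+|p|^2=G_0^2,\qquad G_0J-\ps p{\xi'}=P .
\]
From $\Lambda'=-e^{-\beta\sigma}G_0J$, $\partial_\sigma z=-\ps{\xi'}\eta$ and \eqref{eq:p}, we obtain
\[
-e^{\beta\sigma}\partial_\sigma\Phi=P+Y+\ps{J\nabla G(\sigma,\xi)-\psi_z\xi'}{\eta}+\ps p{\xi'}z .
\]
The last two terms are $O(\mu\sqrt z)$ and $O(\mu^2z)$ respectively. Squaring,
\begin{equation}\label{eq:A}
e^{2\beta\sigma}(\partial_\sigma\Phi)^2=(P+Y)^2+\ps{\nabla(G^2)(\sigma,\xi)}{\eta}-2\psi_z\ps p\eta+O(\mu z).
\end{equation}
The vector $-e^{\beta\sigma}\nabla\Phi$ is the projection of $p-\psi_z\xi$ on $T_s\sphere$. Hence
\begin{equation}\label{eq:B}
\begin{aligned}
e^{2\beta\sigma}|\nabla\Phi|^2&=|p|^2+\psi_z^2-\big(\ps p\eta-(1-z)\psi_z\big)^2\\
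&=|p|^2+(2z-z^2)\psi_z^2+2\psi_z\ps p\eta+O(\mu z).
\end{aligned}
\end{equation}
When we add \eqref{eq:A} and \eqref{eq:B}, the terms in $\ps p\eta$ cancel. To conclude, note that $(P+Y)^2+|p|^2=(G_0+Y)^2+O(\mu z)$, and that $\ps w\eta=\ps ws$ for $w\in T_\xi\sphere$.
\end{proof}

\begin{lemma}\label{lem:verif}
Let $\rho\in(0,1)$ and $\cT=\{\sigma\ge\sigma_0,\ z\le\rho\}$. Assume that $\cT\subset\R\times\Sigma'$, with $\Sigma'$ and $\sigma_0$ as in Lemma \ref{lem:exist}, and that in $\cT$
\begin{equation}\label{eq:verif}
|\bn\Phi|<e^{-\beta\sigma}G\quad\text{where }z>0,\qquad\qquad D_h>\Phi\quad\text{where }z=\rho .
\end{equation}
Then $D_h\ge\Phi$ in $\cT$, and the solution is the unique minimal arc from each of its points.
\end{lemma}

\begin{proof}
By continuity, $|\bn\Phi|\le e^{-\beta\sigma}G$ in all of $\cT$. Let $\gamma$ be a minimal arc from $q\in\cT$, parameterized by arclength; it stays in $\{\sigma\ge\sigma_0\}$. If it meets $\{z=\rho\}$, first at $q_1$, then
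\[
\cL_h(\gamma)\ge\Phi(q)-\Phi(q_1)+D_h(q_1)>\Phi(q).
\]
Otherwise it stays in $\cT$ and $\cL_h(\gamma)\ge\Phi(q)$, with equality only if $z\equiv0$ along $\gamma$. Thus $D_h\ge\Phi$. If $q$ lies on the solution, then $\Phi(q)=\Lambda\ge D_h(q)$. So equality holds, and $\gamma$ runs monotonically along the solution.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:A}$(i)$]
Choose $\sup_K\beta^*<c<b<\beta$. We first fix a small $\rho$ and then let $(\bar r,\bar\delta)\to(0,0)$; the symbol $o(1)$ has the same meaning as in Lemma \ref{lem:radial}. Given a collision solution contained in $\cC(K;\bar r,\bar\delta)$, we check \eqref{eq:verif} for
\[
\psi(\sigma,z)=\tfrac12\beta G_0(\sigma)z .
\]
By \eqref{eq:radial}, $\mu=o(1)$ and $\psi_\sigma=o(1)z$. Lemma \ref{lem:calc} then gives
\[
e^{2\beta\sigma}|\bn\Phi|^2\le G_0^2\big(1-\tfrac12\beta^2z\big)+\ps{\nabla(G^2)(\sigma,\xi)}{s}+\big(C\rho+o(1)\big)z\qquad\text{in }\cT,
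\]
with $C$ independent of $\rho$. By Proposition \ref{prop:bounds}$(ii)$, $\Hess U\ge-c^2U/2$ on $K$. Taylor's formula for $U$ at $\xi$, together with \eqref{W2} for $E$, shows that
\[
G^2(\sigma,s)\ge G_0^2\big(1-\tfrac12b^2z\big)+\ps{\nabla(G^2)(\sigma,\xi)}{s}\qquad\text{in }\cT,
\]
provided that $\rho,\bar r,\bar\delta$ are small. Since $b<\beta$, the first condition in \eqref{eq:verif} follows.

Now let $z=\rho$, and pick $a\in K$ with $\theta(\xi(\sigma),a)<\bar\delta$. Then $G_0=g(a)+o(1)$ and $1-\ps sa=\rho+o(1)$. By \eqref{eq:radial},
\[
\beta e^{\beta\sigma}\Phi=g(a)\big(1-\tfrac12\beta^2\rho\big)+o(1).
\]
If $\rho$ is small, \eqref{eq:DF}, \eqref{eq:mono} and Lemma \ref{lem:quad}$(ii)$ give
\[
\beta e^{\beta\sigma}D_h\ge F_b(s)+o(1)\ge g(a)\big(1-\tfrac12b^2\rho\big)+o(1).
\]
So the second condition holds as well, and Lemma \ref{lem:verif} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}$(ii)$]
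Suppose that a minimal arc is asymptotic to $a$. Its final parts are collision solutions contained in arbitrarily small cones around $a$, and $\Lambda=D_h$ along them. The quantity $\beta e^{\beta\sigma}\Lambda$ tends to $g(a)$ by \eqref{eq:radial}, and to $F_\beta(a)$ by \eqref{eq:DF}. Hence $F_\beta(a)=g(a)$, that is, $\al\le\al^*(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}$(iii)$]
Here $\beta=\beta^*(a)$. Let $z=1-\ps sa$ and $0<\ve\le\frac14\min U$. Put $U^\ve=U-\ve z\ge U/2$, and denote by $\ell^\ve_\beta$ and $F^\ve_\beta$ the corresponding objects. We claim that
\begin{equation}\label{eq:claim}
F^\ve_\beta(a)<g(a).
\end{equation}
If not, Lemma \ref{lem:quad}$(i)$ applies to $U^\ve$, and $|\nabla F_\beta^\ve|^2\le Cz$ on a small ball $\Omega$ centred at $a$. For $b<\beta$ close to $\beta$ we then have
\[
H_b(F^\ve_\beta)\le U-\ve z+C(b^{-2}-\beta^{-2})z\le U\quad\text{a.e. in }\Omega .
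\]
Each path from $\{0\}\times\partial\Omega$ begins with a portion of fixed length on which $g-\sqrt{U^\ve}$ is bounded below by a positive constant. Hence $\min_{\partial\Omega}(F_\beta-F^\ve_\beta)>0$. By \eqref{eq:mono}, $F^\ve_\beta\le F_b$ on $\partial\Omega$ for $b$ close to $\beta$. Lemma \ref{lem:comp} now gives $F_b(a)\ge g(a)$ with $b<\beta^*(a)$. This contradiction proves \eqref{eq:claim}.

Take $\ve_n\downarrow0$ and paths $\gamma_n$ from $(0,a)$, contained in $\{\sigma\ge0\}$, with $\ell^{\ve_n}_\beta(\gamma_n)<g(a)/\beta$. Since $U\le2U^{\ve_n}$, there is $N_n$ such that this strict inequality persists when $U^{\ve_n}$ is replaced by $U$ in $\{\sigma>N_n\}$. Choose a smooth non-increasing function $\ve(\sigma)\in(0,\frac14\min U]$ such that $\ve,\ve'\to0$ at $+\infty$ and $\ve(\sigma)\ge\ve_n$ for $\sigma\le n+N_n$. Set
\[
W(x)=-h-|x|^{-\al}\,\ve(-\log|x|)\,\big(1-\ps{x/|x|}{a}\big).
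\]
Then $W$ is admissible and $E=-\ve(\sigma)z$. The ray through $a$ is an extremal, and its length from $(n,a)$ is $e^{-\beta n}g(a)/\beta$. For every $n$, the translate of $\gamma_n$ which starts at $(n,a)$ is strictly shorter.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Write $\theta_K=\theta(\cdot,K)$ and $g_K=\sqrt{U_K}$.

\emph{Step 1: $F_\beta>g_K$ near $K$, outside $K$.} For a small $\rho>0$, consider on $\Omega=\{\theta_K<\rho\}$ the function
\[
\Psi=g_K\cos\big(\beta(\theta_K-\rho/4)_+\big).
\]
It satisfies $H_\beta(\Psi)\le U_K\le U$ almost everywhere. On $\partial\Omega$, Lemma \ref{lem:quad}$(ii)$ gives
\[
F_\beta\ge g_K\big(1-\tfrac14\beta^2\rho^2\big)\ge g_K\cos\big(\tfrac34\beta\rho\big)=\Psi .
\]
Let $0<\theta_K(s_1)<\rho/4$. Near $s_1$ we have $\Psi\equiv g_K$ and $U>U_K$. Thus the hypotheses of Lemma \ref{lem:comp} still hold after adding to $\Psi$ a small bump, positive at $s_1$ and supported near it. Hence $F_\beta(s_1)>g_K$.

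\emph{Step 2: confinement.} Let $\delta<\rho/4$ be so small that Theorem \ref{thm:A}$(i)$ holds in $\cC(K;\bar r,2\delta)$ for small $\bar r$. Let $\gamma$ be a minimal arc from $(\sigma_0,s_0)\in\cC(K;\bar r,\bar\delta)$, parameterized by the arclength of the cylinder, so that $v=\dot\sigma\in[0,1]$. Put $\vp=\beta e^{\beta\sigma}D_h(\gamma)$. Since $D_h(\gamma)$ is the remaining length,
\begin{equation}\label{eq:phi}
\dot\vp=\beta(v\vp-G)\le\beta v(\vp-G).
\end{equation}
Comparison with the radial path gives
\[
\vp\le\beta\int_0^\infty e^{-\beta\tau}G(\sigma+\tau,s)\,d\tau\le G(\sigma,s)+\int_0^\infty e^{-\beta\tau}\omega(\sigma+\tau)\,d\tau .
\]
Therefore, as long as $\theta_K\le\delta$,
\[
\vp\le\vp(0)+\int_{\sigma_0}^\infty\omega\le g_K+o(1)\qquad\text{as }(\bar r,\bar\delta)\to(0,0),
\]
by \eqref{eq:omega}. At a point with $\theta_K=\delta$, however, \eqref{eq:DF} gives $\vp\ge\min_{\{\theta_K=\delta\}}F_\beta+o(1)$, and this minimum exceeds $g_K$ by Step 1. Hence, for small $\bar r$ and $\bar\delta$, the arc is a collision solution contained in $\cC(K;\bar r,\delta)$. By Theorem \ref{thm:A}$(i)$ it is the only minimal arc from its initial point, and also the only collision solution from that point contained in this cone. The last assertion of the theorem follows from Lemma \ref{lem:radial}.

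\emph{Step 3: regularity.} Let $x$ be the minimal solution from $q$. Prolong it slightly backwards inside the cone, which is possible by Peano's theorem. For the prolonged solution, \eqref{eq:Phi} is a $C^1$ function near $q$, with $\Phi\le D_h$ and $\Phi(q)=D_h(q)$. By the formulas in the proof of Lemma \ref{lem:calc}, its Euclidean gradient at $q$ is $-\dot x(0)/\sqrt2$. Next, let $\chi$ be a cut-off function supported near $t=0$, with $\chi(0)=1$. Then $q'\mapsto\cL_h(x+\chi\,(q'-q))$ is a $C^1$ function which touches $D_h$ from above at $q$. Hence $D_h$ is differentiable at $q$, with gradient $-\dot x(0)/\sqrt2$.

Finally, let $q_n\to q$. By \eqref{eq:radial} and \eqref{eq:EL}, the graphs of the minimal arcs from $q_n$ have bounded first and second derivatives. Every subsequential $C^1_{loc}$ limit is a collision solution from $q$ contained in $\cC(K;\bar r,2\delta)$, and so it coincides with $x$. Thus the gradient of $D_h$ is continuous.
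\end{proof}

\begin{proof}[Proof of the Main Theorem]
A local minimizer which is an isolated critical point is a strict local minimizer. So $(a)\Rightarrow(b)$ is Theorem \ref{thm:B} with $K=\{a\}$. The implication $(b)\Rightarrow(c)$ is obvious.

Assume $(c)$. Then $G=g$, and $\beta e^{\beta\sigma}D_0=F_\beta$. Minimal arcs exist by Lemma \ref{lem:exist}, so Theorem \ref{thm:A}$(ii)$ gives $F_\beta(a)=g(a)$. Consider a minimal arc whose initial direction $s_0\neq a$ is close to $a$. Along it the function $\vp$ in \eqref{eq:phi} equals $F_\beta(s)\le g(s)$. Hence $\vp$ is non-increasing, and it tends to $g(a)$. If $\vp$ were constant, we would have $v=1$ almost everywhere, and the arc would be radial, hence not asymptotic to $a$. Therefore
\[
g(s_0)\ge F_\beta(s_0)>g(a),
\]
and $a$ is a strict local minimizer.

By \eqref{eq:mono}, for some $b<\beta$ we still have $F_b>g(a)$ on the boundary of a small ball centred at $a$. Lemma \ref{lem:comp} with $\Psi\equiv g(a)$ gives $F_b(a)=g(a)$, and so $\al<\al^*(a)$. Finally, if $a'\ne a$ were a critical point close to $a$, its homothetic collision solution would be minimal by Theorem \ref{thm:A}$(i)$. This contradicts $(c)$.
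\end{proof}

\begin{remark}\label{rem:W2}
Condition \eqref{W2} cannot simply be dropped. Let $d=2$, and let $U$ be smooth, even in $x_2$, with a non-degenerate global minimum at $(1,0)$. Take an even $\zeta\in C^\infty_c(-1,1)$ with $\zeta\ge0$, $\zeta(0)=1$ and $\zeta''(0)<0$, and set
\[
W(x)=\sum_{n\ge1}w_n^{3/2}\,\zeta\big(2^{n+2}(x_1-2^{-n})\big)\,\zeta(x_2/w_n),\qquad 0<w_n\le4^{-n}.
\]
Then $W$ is smooth away from the origin, and $W$ and $\nabla W$ are bounded. On the $n$-th bump of the axis, $\partial_2^2W$ is a fixed non-positive function times $w_n^{-1/2}$. If $w_n$ is small enough, the second variation of $\cL_h$ along the axis takes negative values there, so no final segment of the axis is minimal. Consequently, from each point $(x_1,0)$ with $x_1>0$ small there start at least two minimal arcs, mirror images of each other.
\end{remark}

\section{The critical case and the $N$-body problem}\label{sec:appl}

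In this section $W=0$, while $h\in\R$ is arbitrary.

\subsection{The critical exponent}
By Theorem \ref{thm:A}$(iii)$, minimality at $\al=\al^*(a)$ is not stable under admissible perturbations, and we do not decide it in general. The following case suffices for our applications. The term $z/(2\sigma)$ in the proof is the usual logarithmic correction to Hardy's inequality.

\begin{proposition}\label{prop:crit}
Let $U$ be of class $C^3$ near the central configuration $a$, and assume that $U\ge U(a)e^{-\beta^2\theta(\cdot,a)^2/4}$ on $\sphere$. Let $s=\xi(\sigma)$ be a collision solution with $|\xi-a|+|\xi'|=O(e^{-\kappa\sigma})$ for some $\kappa>0$. Then a final part of it is the unique minimal arc from its initial point.
\end{proposition}

\begin{proof}
We may assume that $\kappa\le\al$. Define the smooth function $\Gamma$ on $[0,1]$ by $\Gamma(1-\cos\theta)=e^{-\beta^2\theta^2/4}$, so that $\Gamma(z)=1-\beta^2z/2+O(z^2)$. With $\ve=\beta^4/32$, take in \eqref{eq:Phi}
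\[
\psi(\sigma,z)=\frac{g(a)}\beta\big(1-\Gamma(z)+\ve z^2\big)+\frac{g(a)\,z}{2\sigma}.
\]
The identity in \eqref{eq:gauss} gives $\Gamma^2+(2z-z^2)\Gamma'^2/\beta^2=\Gamma-\beta^4z^2/8+O(z^3)$. Therefore
\[
\begin{aligned}
&\frac{(g(a)+\psi_\sigma-\beta\psi)^2+(2z-z^2)\psi_z^2}{U(a)}\\
&\qquad=\Big(\Gamma-\ve z^2-\frac{\beta z}{2\sigma}-\frac z{2\sigma^2}\Big)^2+(2z-z^2)\Big(\frac{2\ve z-\Gamma'}{\beta}+\frac1{2\sigma}\Big)^2\\
&\qquad=\Gamma-\frac{z}{2\sigma^2}-\Big(\frac{\beta^4}8-2\ve\Big)z^2+O\Big(z^3+\frac{z^2}\sigma\Big).
\end{aligned}
\]
Since $\mu+|G_0-g(a)|=O(e^{-\kappa\sigma})$, Lemma \ref{lem:calc} yields
\[
e^{2\beta\sigma}|\bn\Phi|^2=G_0^2+\ps{\nabla U(\xi)}s+U(a)\Big(\Gamma-1-\frac z{2\sigma^2}-\frac{\beta^4z^2}{16}\Big)+O\Big(z^3+\frac{z^2}\sigma+e^{-\kappa\sigma}z\Big).
\]
Let $R$ be a rotation with $Ra=\xi$ and $|R-\mathrm{Id}|=O(e^{-\kappa\sigma})$. Near $a$, the function $U\circ R-U$ is $O(e^{-\kappa\sigma})$ in $C^2$. Hence, for small $z$,
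\[
G^2(\sigma,s)-G_0^2-\ps{\nabla U(\xi)}s=U(R^{-1}s)-U(a)+O(e^{-\kappa\sigma}z)\ge U(a)(\Gamma(z)-1)-Ce^{-\kappa\sigma}z .
\]
So the first condition in \eqref{eq:verif} holds if $\rho$ is small and $\sigma_0$ is large.

On $\{z=\rho\}$, as $\sigma\to+\infty$, we have $\beta e^{\beta\sigma}\Phi\to g(a)(\Gamma(\rho)-\ve\rho^2)$. By \eqref{eq:DF} and Proposition \ref{prop:bounds}$(i)$, we also have $\liminf\beta e^{\beta\sigma}D_h\ge g(a)\Gamma(\rho)$ there. This gives the second condition for large $\sigma_0$, and Lemma \ref{lem:verif} concludes the proof.
\end{proof}

\begin{remark}\label{rem:MB}
Suppose that $U$ is smooth near $a$, and that its critical points near $a$ form a manifold whose tangent space is the kernel of the Hessian. Then every collision solution asymptotic to $a$ has the exponential decay required above. Indeed, \eqref{eq:p} is a smooth autonomous system in $(e^{-\al\sigma},\xi,\xi')$, and the solution converges to the equilibrium $(0,a,0)$ by Lemma \ref{lem:radial}. The eigenvalues there are $-\al$ and the roots of $X^2-\beta X-\lambda/(2U(a))$, where $\lambda$ runs over the spectrum of $\Hess U(a)$. The only ones on the imaginary axis are the zeros corresponding to the tangent space of the manifold of equilibria. This manifold is thus normally hyperbolic, and orbits converging to one of its points do so exponentially \cite{HPS}.
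\end{remark}

\subsection{The $N$-body problem}
Let $n,N\ge2$. We identify $\R^d$ with the space of configurations $x\in(\R^n)^N$ with $\sum m_ix_i=0$, endowed with the mass inner product, and we take
\[
V(x)=\sum_{i<j}m_im_j|x_i-x_j|^{-\al}.
\]
For a normalized central configuration $a$, define the positive definite symmetric operator $A$ by
\[
\ps{Ax}{x}=\frac1{U(a)}\sum_{i<j}\frac{m_im_j}{|a_i-a_j|^{\al+2}}\,|x_i-x_j|^2 .
\]
Up to normalization this is the Wintner--Conley matrix, and the equation of central configurations reads $Aa=a$. Let $1+\nu(a)$ be the largest eigenvalue of $A$. We use the convexity of $V$ in the squared mutual distances, a classical device in action minimization (cf.\ \cite{CD}). We also recall that a zero energy solution is a \emph{free time minimizer} exactly when its compact subarcs minimize $\cL_0$ between their endpoints \cite[Proposition 1]{MMS}.

\begin{theorem}\label{thm:nbody}
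For all masses and all $\al\in(0,2)$ the following hold.
\begin{itemize}
\item[$(i)$] All the conclusions of Theorem \ref{thm:B} hold for the set $K$ of global minimizers of $U$.
\item[$(ii)$] Every central configuration satisfies $\al^*(a)\ge2-\sqrt{8\al\nu(a)}$. If the bodies lie in a hyperplane of $\R^n$, then equality holds and $\lambda_1(a)=-\al\nu(a)U(a)$.
\item[$(iii)$] If the bodies lie in a hyperplane, the parabolic homothetic solution through $a$ is a free time minimizer if and only if
\begin{equation}\label{eq:nonspiral}
\nu(a)\le\frac{(2-\al)^2}{8\al}.
\end{equation}
\item[$(iv)$] Let $x$ be a total collision solution asymptotic to such a configuration $a$. If \eqref{eq:nonspiral} fails, no final part of $x$ is minimal. If \eqref{eq:nonspiral} holds, a final part of $x$ is the unique minimal arc from its initial point; in the case of equality we assume here that $a$ is non-degenerate modulo rotations.
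\end{itemize}
\end{theorem}

\begin{proof}
$(i)$ We have $\al^*=2$ on $K$ by \eqref{eq:bounds}. Since $U$ is analytic on $\Sigma$, it is locally constant on its critical set. So no other critical point lies near $K$.

$(ii)$ The weights $w_{ij}=m_im_j|a_i-a_j|^{-\al}/U(a)$ add up to one. By Jensen's inequality, for every $s\in\sphere$,
\[
\frac{U(s)}{U(a)}=\sum_{i<j}w_{ij}\left(\frac{|s_i-s_j|^2}{|a_i-a_j|^2}\right)^{-\al/2}\ge\ps{As}{s}^{-\al/2}.
\]
Write $s=a\cos\theta+e\sin\theta$, with $e$ a unit vector orthogonal to $a$, and put $\nu=\nu(a)$. Since $Aa=a$, we have $\ps{As}s\le1+\nu\sin^2\theta\le e^{\nu\theta^2}$. Hence
\begin{equation}\label{eq:jensen}
U(s)\ge U(a)\,e^{-\al\nu\theta^2/2}\qquad\text{on }\sphere,
\end{equation}
and Proposition \ref{prop:bounds}$(i)$ gives $\beta^*(a)^2\le2\al\nu$.

Suppose now that all the $a_i$ are orthogonal to a unit vector $k\in\R^n$. The operator $A$ acts in the same way on each of the $n$ coordinates. So it has a unit eigenvector $e$, with eigenvalue $1+\nu$, whose components $e_i$ are all multiples of $k$. For this choice of $e$,
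\[
|s_i-s_j|^2=|a_i-a_j|^2\cos^2\theta+|e_i-e_j|^2\sin^2\theta,
\]
and so $U(s)=U(a)(1-\al\nu\theta^2/2)+O(\theta^4)$. Together with \eqref{eq:jensen}, this shows that $\lambda_1(a)=-\al\nu U(a)$. Proposition \ref{prop:bounds}$(ii)$ then gives $\beta^*(a)^2\ge2\al\nu$.

$(iii)$ Condition \eqref{eq:nonspiral} says that $\beta\ge\beta^*(a)$. In this case the ray is a minimal arc for $h=0$ from each of its points, so all its subarcs minimize $\cL_0$. Otherwise, Proposition \ref{prop:bounds}$(ii)$ shortens a compact subarc.

$(iv)$ If the two sides of \eqref{eq:nonspiral} differ, apply Theorem \ref{thm:A}. If they are equal, apply \eqref{eq:jensen}, Remark \ref{rem:MB} and Proposition \ref{prop:crit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:3bp}]
Euler's configurations lie on a line, so by Theorem \ref{thm:nbody}$(ii)$ the parameter $\nu$ of \cite{MMS} is $\nu(a)$. For $\al=1$, condition \eqref{eq:nonspiral} reads $\nu\le1/8$, which gives $(i)$. Every triple collision solution is asymptotic to a Lagrange or an Euler configuration \cite[\S\S12--13]{SM}, and these are non-degenerate modulo rotations (see the eigenvalues in \cite{MMS}). Lagrange's configurations are the global minimizers of $U$. Thus $(ii)$ follows from Theorem \ref{thm:A}$(i)$ and Theorem \ref{thm:nbody}$(iv)$.
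\end{proof}

\begin{remark}
For $\al=1$, Wang and Yu \cite{WY} proved that the normalized configuration of every total collision solution converges. Hence each arc in Theorem \ref{thm:nbody}$(i)$ is asymptotic to a single minimal configuration. For non-minimal configurations which span $\R^n$ we have only obtained bounds on $\al^*(a)$.
\end{remark}

\begin{remark}
The same computation applies to the anisotropic Kepler potential $V(x)=\ps{Bx}{x}^{-\al/2}$, with $B$ symmetric and positive definite. Its central configurations are the unit eigenvectors of $B$. If $Ba=\lambda a$, then \eqref{eq:jensen} and $\lambda_1(a)=-\al\nu U(a)$ hold with $\nu=\lambda_{\max}(B)/\lambda-1$, and Remark \ref{rem:MB} applies. Hence a collision solution asymptotic to $a$ has a minimal final part if and only if
\[
\frac{\lambda_{\max}(B)}{\lambda}\le1+\frac{(2-\al)^2}{8\al}.
\]
For $\al=1$ the right-hand side is $9/8$, the value at which spiraling appears on the collision manifold \cite{Dev}.
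\end{remark}

\end{document}
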